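\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caK}{{\mathcal K}}
\newcommand{\caM}{{\mathcal M}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\unit}{{\mathbb I}}
\newcommand{\Aloc}{\caA_{\rm loc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\title{A variational proof of the stability of the $\bbZ_2$-index of quantum spin chains with time reversal symmetry}
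\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata attached a $\bbZ_2$-index to time reversal invariant spin chains with a unique gapped ground state, and proved that it is constant along $C^1$-paths of gapped Hamiltonians. We give a short proof of this theorem, in which the variational principle for two copies of the chain replaces quasi-adiabatic continuation. The proof needs only a continuous path and a uniform gap in the bulk. It also covers the cohomology class of an on-site finite group symmetry.
\end{abstract}

\section{Introduction}

Two symmetric Hamiltonians with unique gapped ground states lie in the same symmetry protected topological phase if one can be deformed into the other without losing the symmetry or the gap \cite{GW}. For matrix product states, such phases are told apart by the projective action of the symmetry on the auxiliary space \cite{PTBO,CGW}. Ogata \cite{O} removed the restriction to matrix product states. By a theorem of Matsui \cite{M2}, a gapped ground state of a chain has the split property. Time reversal then acts on the right half of the chain through an antiunitary $J$, and the index is the sign $J^2=\pm1$. The main theorem of \cite{O} says that this sign is constant along $C^1$-paths of gapped, time reversal invariant interactions.

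The proof in \cite{O} connects the ground states by the quasi-adiabatic automorphism of \cite{HW,BMNS}. It then uses Lieb--Robinson estimates to show that the boundary terms disappear in the thermodynamic limit, and that the automorphism factorizes across the origin up to an inner one. Moon and Ogata \cite{MO} replaced the gap in finite volume by a gap in the bulk together with a differentiability assumption on the ground states. Kapustin, Sopenko and Yang \cite{KSY} treated the index of a unitary symmetry by means of domain walls, for invertible states. These works also obtain stability along a path of Hamiltonians from the quasi-adiabatic automorphism.

In this paper we prove Ogata's theorem without connecting the ground states at all. We show directly that the index is a continuous function of the parameter. Apart from textbook operator theory, the only input is Matsui's theorem, which is needed to define the index in the first place. We apply it at one value of the parameter at a time and use no quantitative form of it. The proof has no filter function, no Lieb--Robinson estimate and no derivative along the path. Accordingly, it works for paths that are merely continuous (Theorem \ref{cont}).

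The idea is as follows. Take two copies of the chain and exchange their right halves. This changes the Hamiltonian by a local term and does not change its spectrum, so the exchanged ground state is the gapped ground state of a known operator. At one point of the path, approximate it by a local trial vector of small energy. That energy is the expectation of a local observable, so it remains small at nearby points, and the gap forces the same trial vector to be a good approximation there too. It follows that overlaps of half-chain density matrices are continuous along the path. Now the index can be read off from a single unit vector $\xi$ of the half-chain: if $u$ is a unitary observable with $u\xi=J\xi$, then $J^2$ is the expectation in $\xi$ of the observable $\Xi(u)u$, where $\Xi$ is time reversal. Continuity of the overlaps carries this description over to nearby points.

Several ingredients have a history. The closest argument in spirit is Tasaki's \cite{T1}, which combines a trial state, the gap and the continuity of local expectations to prove the stability of a twist index. It requires a $U(1)$ symmetry, which supplies the trial state. For $U(1)\rtimes\bbZ_2$ symmetry, the twist index has recently been identified with Ogata's $\bbZ_2\times\bbZ_2$ index \cite{T3}. The exchange of two copies is the usual way to compute the purity of a subsystem \cite{HGKM}. That it changes the Hamiltonian only at the cut, so that the purity is an overlap of two ground states, was observed by Cardy \cite{C}; see also \cite{SD}. Exchange operators occur in order parameters for symmetry protected phases of matrix product states \cite{HPCS,PT}. Expectations of the form $\varphi(u^*\alpha(u))$, with $u$ given by Kadison's transitivity theorem, serve as indices of pairs of states in \cite{MS}. What is new here, to our knowledge, is the continuity statement in Proposition \ref{overlap} and its use to prove stability.

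As an example, take spin one. The AKLT interaction \cite{AKLT} has index $-1$, and the on-site interaction $(S_3^{(x)})^2$ has index $+1$; see \cite[Section 6]{O}. With these values, Theorem \ref{cont} and Proposition \ref{condB} give the following strengthening of \cite[Corollary 1.1]{O}.

\begin{cor}
Join these two interactions by a path of bounded, time reversal invariant interactions of a common finite range, each term of which depends continuously on the parameter. If the ground state is unique at every point, then the infimum of the bulk gap along the path is zero.
\end{cor}

Section \ref{index} defines the index, and Section \ref{class} states the stability theorems. The main argument is in Section \ref{proof}. Section \ref{bulk} checks that Ogata's hypotheses imply ours. Appendix \ref{onsite} treats on-site finite groups.

\section{The $\bbZ_2$-index}\label{index}

Fix a spin $S\in\frac12\bbN$ and place a copy of the $(2S+1)\times(2S+1)$ matrices at each site of $\bbZ$. For $X\subset\bbZ$, let $\caA_X$ be the $C^*$-algebra generated by the sites in $X$. We write $\caA=\caA_\bbZ$, $\caA_L=\caA_{(-\infty,-1]}$, $\caA_R=\caA_{[0,\infty)}$ and $\Lambda_n=[-n,n]\cap\bbZ$. The union of the algebras $\caA_{\Lambda_n}$ is $\Aloc$. Time reversal $\Xi$ is the antilinear $*$-automorphism of $\caA$ that changes the sign of every spin operator $S_j^{(x)}$. It satisfies $\Xi^2=\mathrm{id}$ and $\Xi(\caA_R)=\caA_R$.

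By a \emph{symmetry} of a state $\varphi$ we mean a linear or antilinear $*$-automorphism $\alpha$ of $\caA$ such that $\alpha(\caA_R)=\caA_R$ and
\[
\varphi\circ\alpha=\varphi\quad\text{($\alpha$ linear)},\qquad
\varphi\circ\alpha=\overline{\varphi}\quad\text{($\alpha$ antilinear)}.
\]
The state is \emph{time reversal invariant} if $\Xi$ is one of its symmetries.

\begin{defn}
A pure state $\varphi$ of $\caA$ has the \emph{split property} if the GNS representation of $\varphi|_{\caA_R}$ generates a factor of type I.
\end{defn}

The next statement is the construction of \cite{M1} and \cite[Theorem 2.2]{O}. Its short proof is included in Section \ref{proof}.

\begin{thm}\label{sp}
Let $\varphi$ be a pure state with the split property, and let $(\caH,\pi,\Omega)$ be its GNS triple.
\begin{enumerate}
\item One can identify $\caH=\caK_L\otimes\caK_R$ and $\pi=\pi_L\otimes\pi_R$, where $\pi_L$ represents $\caA_L$ and $\pi_R$ is an irreducible representation of $\caA_R$, quasi-equivalent to the GNS representation of $\varphi|_{\caA_R}$.
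\item Each symmetry $\alpha$ of $\varphi$ has an \emph{implementer} $U$ on $\caK_R$, that is,
\[
U\pi_R(B)U^*=\pi_R(\alpha(B)),\qquad B\in\caA_R .
\]
It is unitary if $\alpha$ is linear and antiunitary otherwise, and it is unique up to a phase.
\item If $\varphi$ is time reversal invariant, an implementer $J$ of $\Xi$ satisfies $J^2=\sigma_\varphi\unit$, where $\sigma_\varphi\in\{1,-1\}$ depends only on $\varphi$.
\end{enumerate}
\end{thm}

\begin{defn}
The sign $\sigma_\varphi$ is the \emph{$\bbZ_2$-index} of $\varphi$.
\end{defn}

This is the index of \cite{O}. There the role of $\pi_R$ is played by another irreducible representation quasi-equivalent to the GNS representation of $\varphi|_{\caA_R}$, and any two such representations are unitarily equivalent.

\begin{rem}
The invariance of the index under factorizable automorphisms \cite[Theorem 2.6]{O} can be seen at once in this picture, although we do not need it. Let $\beta=\Ad W\circ(\beta_L\otimes\beta_R)$, where $W\in\caA$ is unitary and $\beta$ and $\beta_R$ commute with $\Xi$. The GNS representation of $\varphi\circ\beta$ is equivalent to $(\pi_L\circ\beta_L)\otimes(\pi_R\circ\beta_R)$, and the same $J$ implements $\Xi$ in $\pi_R\circ\beta_R$. Hence $\sigma_{\varphi\circ\beta}=\sigma_\varphi$.
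\end{rem}

\section{Classification of gapped Hamiltonians with time reversal symmetry}\label{class}

An interaction $\Phi$ assigns a self-adjoint $\Phi(X)\in\caA_X$ to each finite $X\subset\bbZ$. It is time reversal invariant if $\Xi$ fixes every $\Phi(X)$. Let $\caB_f$ be the set of interactions of finite range with $\sup_X\|\Phi(X)\|<\infty$. For $\Phi\in\caB_f$ put
\[
D_\Phi(A)=\sum_X[\Phi(X),A],\qquad A\in\Aloc ,
\]
which is a finite sum. The closure $\delta$ of $iD_\Phi$ generates the dynamics $\tau$ of $\Phi$ \cite[Theorem 6.2.4]{BR}. A state $\varphi$ is a \emph{ground state} if $\varphi(A^*D_\Phi(A))\ge0$ for all $A\in\Aloc$. Its GNS space then carries the \emph{bulk Hamiltonian} $H\ge0$, defined by $e^{itH}\pi(A)\Omega=\pi(\tau_t(A))\Omega$ \cite[Proposition 5.3.19]{BR}. Thus
\begin{equation}\label{energy}
H\pi(A)\Omega=\pi(D_\Phi(A))\Omega,\qquad A\in\Aloc .
\end{equation}
The subspace $\pi(\Aloc)\Omega$ is a core for $H$. Indeed, $\pi(\operatorname{dom}\delta)\Omega$ is a core because it is a dense subspace of $\operatorname{dom}H$ invariant under $e^{itH}$, and $\Aloc$ is a core for $\delta$.

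\begin{defn}
A pure state $\varphi$ is a ground state of $\Phi$ \emph{with gap} $\gamma>0$ if
\begin{equation}\label{gap}
\varphi(A^*D_\Phi(A))\ge\gamma\bigl(\varphi(A^*A)-|\varphi(A)|^2\bigr),\qquad A\in\Aloc .
\end{equation}
\end{defn}

By the core property, \eqref{gap} says that $H\ge\gamma(\unit-\pr{\Omega})$. In other words, $0$ is a simple eigenvalue of $H$ and the rest of the spectrum lies in $[\gamma,\infty)$. Such states are called locally-unique gapped ground states in \cite{T2}. Their index is defined thanks to the following result, which rests on Hastings's area law \cite{H}.

\begin{thm}[Matsui {\cite[Theorem 1.5, Lemma 4.1, Proposition 4.2]{M2}}]\label{matsui}
A pure ground state of $\Phi\in\caB_f$ with a gap $\gamma>0$ has the split property.
\end{thm}

\begin{defn}\label{path}
A family of interactions $\Phi(s)=\{\Phi(X;s)\}_X\in\caB_f$ and states $\varphi_s$, $s\in[0,1]$, is a \emph{continuous gapped path} if
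\begin{enumerate}
\item[(a)] the $\Phi(s)$ have a common finite range, and $s\mapsto\Phi(X;s)$ is continuous for each $X$;
\item[(b)] $s\mapsto\varphi_s$ is weak$*$ continuous;
\item[(c)] there is $\gamma>0$ such that each $\varphi_s$ is a ground state of $\Phi(s)$ with gap $\gamma$.
\end{enumerate}
\end{defn}

\begin{thm}\label{cont}
Along a continuous gapped path of time reversal invariant states $\varphi_s$, the index $\sigma_{\varphi_s}$ is constant.
\end{thm}

The hypothesis used in \cite[Definition 3.4]{O} is the following.

\begin{defn}\label{boundary}
A path $\Phi(s)\in\caB_f$, $s\in[0,1]$, satisfies \emph{Condition B} if there are $M,r\in\bbN$, $\gamma>0$, positive integers $n_1<n_2<\cdots$, $C^1$-functions $a<b$ on $[0,1]$ and boundary interactions $\Psi_k(s)\in\caB_f$ with these properties.
\begin{enumerate}
\item All terms $\Phi(X;s)$ and $\Psi_k(X;s)$ are continuous and piecewise $C^1$ in $s$.
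\item $\Phi(X;s)=0$ if $\diam X\ge M$.
\item $\Psi_k(X;s)=0$ unless $X\subset\Lambda_{n_k}\setminus\Lambda_{n_k-r}$.
\item The norms of $\Phi(X;s)$, $\Psi_k(X;s)$, $|X|\,\partial_s\Phi(X;s)$ and $|X|\,\partial_s\Psi_k(X;s)$ are bounded uniformly in $X$, $s$ and $k$.
\item Each $\Phi(s)$ has exactly one ground state $\varphi_s$.
\item Each $\Phi(s)$ is time reversal invariant.
\item The spectrum of $H_k(s)=\sum_{X\subset\Lambda_{n_k}}\bigl(\Phi(X;s)+\Psi_k(X;s)\bigr)$ is the union of two nonempty sets $\Sigma_1^{(k)}(s)\subset[a(s),b(s)]$ and $\Sigma_2^{(k)}(s)\subset[b(s)+\gamma,\infty)$. For each $s$, the diameter of $\Sigma_1^{(k)}(s)$ tends to $0$ as $k\to\infty$.
\end{enumerate}
\end{defn}

The boundary interactions need not be symmetric, and they may couple the two ends of the interval. Section \ref{bulk} contains the proof of the next proposition.

\begin{prop}\label{condB}
Suppose that $\Phi(s)\in\caB_f$ satisfies {\rm(a)} and has a unique ground state $\varphi_s$ for each $s$.
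\begin{enumerate}
\item The states $\varphi_s$ are pure and weak$*$ continuous in $s$. If $\Phi(s)$ is time reversal invariant, so is $\varphi_s$.
\item If items 3 and 7 of Condition B hold, each $\varphi_s$ has gap $\gamma$.
\end{enumerate}
\end{prop}

Items 1 and 2 of Condition B imply (a). So Proposition \ref{condB} and Theorem \ref{cont} together give Ogata's theorem.

\begin{thm}[{\cite[Theorem 3.6]{O}}]\label{main}
If the path $\Phi(s)$ satisfies Condition B, then $\sigma_{\varphi_0}=\sigma_{\varphi_1}$.
\end{thm}

\section{Proof of Theorem \ref{sp} and Theorem \ref{cont}}\label{proof}

\begin{proof}[Proof of Theorem \ref{sp}]
1. The center of $\caM=\pi(\caA_R)''$ commutes with $\pi(\caA_L)$ and $\pi(\caA_R)$. Since $\pi$ is irreducible, $\caM$ is a factor. Restriction to the closure of $\caM\Omega$ is therefore an isomorphism of $\caM$ onto the von Neumann algebra of $\varphi|_{\caA_R}$, so $\caM$ is of type I. Hence $\caH=\caK_L\otimes\caK_R$ with $\caM=\unit\otimes B(\caK_R)$ \cite[Theorem V.1.31]{Tak}, and $\pi(\caA_L)\subset\caM'=B(\caK_L)\otimes\unit$.

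2. The map $\pi(A)\Omega\mapsto\pi(\alpha(A))\Omega$ extends to a unitary or antiunitary on $\caH$. Conjugation by it induces $\alpha$ and preserves $\caM$. Every linear $*$-automorphism of $B(\caK_R)$ is implemented by a unitary, and the antilinear case reduces to this one by a complex conjugation. This gives $U$. Uniqueness follows from the irreducibility of $\pi_R$.

3. The unitary $J^2$ commutes with $\pi_R(\caA_R)$, so it is a scalar. It also commutes with the antilinear $J$, so it is real. It is unchanged if $J$ is multiplied by a phase or $\pi_R$ is replaced by an equivalent representation.
\end{proof}

For a unitary $A\in\caA$, let $\rho^A$ be the reduced density matrix of $\pi(A)\Omega$ on $\caK_R$. As $\pi_R$ is irreducible, $\rho^A$ is determined by
\begin{equation}\label{rho}
\Tr\bigl(\rho^A\pi_R(B)\bigr)=\varphi(A^*BA),\qquad B\in\caA_R .
\end{equation}
If $u\in\caA_R$ is unitary and $U$ implements a symmetry $\alpha$, then
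\begin{equation}\label{cov}
\rho^{uA}=\pi_R(u)\rho^A\pi_R(u)^*,\qquad \rho^{\alpha(A)}=U\rho^AU^* .
\end{equation}
To check the second identity, pair both sides with $\pi_R(\alpha(B))$. Each gives $\varphi(A^*BA)$ in the linear case and its complex conjugate in the antilinear case.

\medskip
Now let $\varphi$ be a ground state of $\Phi\in\caB_f$ with gap $\gamma$, and take two copies of the system. The algebra $\hat\caA=\caA\otimes\caA$ is again a spin chain, with interaction and state
\[
\hat\Phi(X)=\Phi(X)\otimes\unit+\unit\otimes\Phi(X),\qquad \hat\varphi=\varphi\otimes\varphi .
\]
The GNS representation $\hat\pi=\pi\otimes\pi$ is irreducible, with cyclic vector $\hat\Omega=\Omega\otimes\Omega$. The bulk Hamiltonian $\hat H$ generates $e^{itH}\otimes e^{itH}$, so $\hat H\ge\gamma(\unit-\pr{\hat\Omega})$.

Let $\theta$ be the automorphism of $\hat\caA$ that exchanges the two copies at every site $x\ge0$. Let $F$ be the operator that exchanges the two factors $\caK_R$ of $\caH\otimes\caH$. Then $F=F^*=F^{-1}$ and $F\hat\pi(Y)F=\hat\pi(\theta(Y))$. The automorphism $\theta$ fixes $\hat\Phi(X)$ whenever $X$ lies on one side of the cut. Hence
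\[
w=\sum_X\bigl(\theta(\hat\Phi(X))-\hat\Phi(X)\bigr)
\]
is a finite sum. It is local and self-adjoint, and $\theta(w)=-w$.

\begin{lem}\label{swap}
$F\hat HF=\hat H+\hat\pi(w)$.
\end{lem}

\begin{proof}
Let $\hat\delta$ be the generator of the dynamics of $\hat\Phi$. For local $Y$,
\[
\theta\hat\delta\theta(Y)=i\sum_X[\theta(\hat\Phi(X)),Y]=\hat\delta(Y)+i[w,Y].
\]
The local algebra is a core for both $\theta\hat\delta\theta$ and $\hat\delta+i[w,\cdot\,]$, so these generate the same dynamics. In the representation $\hat\pi$, the first is implemented by $e^{itF\hat HF}$. The second is implemented by $e^{it(\hat H+\hat\pi(w))}$, by the usual theory of bounded perturbations \cite[Proposition 5.4.1, Corollary 5.4.2]{BR}. By irreducibility, the two unitary groups differ by a continuous character of $\bbR$. That is,
\[
F\hat HF=\hat H+\hat\pi(w)+c
\]
for some $c\in\bbR$. Conjugating this identity by $F$ gives $\hat H=F\hat HF-\hat\pi(w)+c=\hat H+2c$. So $c=0$.
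\end{proof}

For the rest of the section we fix a continuous gapped path, and mark the objects belonging to $\varphi_s$ with a subscript $s$. The following proposition is the heart of the proof.

\begin{prop}\label{overlap}
For all unitaries $A,B\in\caA$, the function $s\mapsto\Tr(\rho_s^A\rho_s^B)$ is continuous.
\end{prop}

\begin{proof}
Put $Z=A\otimes B$, $Y=Z^*\theta(Z)$ and $\zeta_s=F_s\hat\Omega_s$. The expectation of the flip in a product $\rho\otimes\rho'$ of density matrices is $\Tr(\rho\rho')\ge0$. Therefore
\[
f(s):=\Tr(\rho_s^A\rho_s^B)
=\ip{\hat\pi_s(Z)\hat\Omega_s}{F_s\hat\pi_s(Z)\hat\Omega_s}
=\bigl|\ip{\hat\Omega_s}{\hat\pi_s(Y)\zeta_s}\bigr| .
\]
By Lemma \ref{swap}, the operator $K_s=\hat H_s+\hat\pi_s(w_s)$ satisfies
\begin{equation}\label{Kgap}
K_s\zeta_s=0,\qquad K_s\ge\gamma(\unit-\pr{\zeta_s}).
\end{equation}
For a local $v\in\hat\caA$, consider the trial vector $\psi_s=\hat\varphi_s(v^*v)^{-1/2}\,\hat\pi_s(v)\hat\Omega_s$. By \eqref{energy}, its energy is
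\[
e(s):=\ip{\psi_s}{K_s\psi_s}
=\frac{\hat\varphi_s\bigl(v^*D_{\hat\Phi(s)}(v)+v^*w_sv\bigr)}{\hat\varphi_s(v^*v)} .
\]
By (a) and (b), the numerator and the denominator are continuous in $s$.

Fix $s_0\in[0,1]$ and $\varepsilon>0$. The vectors $\hat\pi_{s_0}(v)\hat\Omega_{s_0}$ with $v$ local form a core for $\hat H_{s_0}$, and hence for its bounded perturbation $K_{s_0}$. Approximating $\zeta_{s_0}$ in the graph norm, we find a local $v$ with $\hat\varphi_{s_0}(v^*v)>0$ and $e(s_0)<\gamma\varepsilon^2$. With this $v$, both inequalities persist on a neighborhood of $s_0$. On that neighborhood \eqref{Kgap} gives $1-|\ip{\zeta_s}{\psi_s}|^2<\varepsilon^2$, so $\zeta_s$ is within $\sqrt2\,\varepsilon$ of a phase times $\psi_s$. Since $\|Y\|=1$, we obtain
\[
\left|f(s)-\frac{|\hat\varphi_s(Yv)|}{\hat\varphi_s(v^*v)^{1/2}}\right|\le\sqrt2\,\varepsilon .
\]
The fraction is continuous in $s$, so $\limsup_{s\to s_0}|f(s)-f(s_0)|\le2\sqrt2\,\varepsilon$. As $\varepsilon$ is arbitrary, $f$ is continuous at $s_0$.
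\end{proof}

Next we compare half-chain vectors at different points of the path. We use Kadison's transitivity theorem \cite[Theorem 5.4.5]{KR}: in an irreducible representation of a unital $C^*$-algebra, any unit vector is mapped to any other by a unitary of the algebra.

Fix a convergent sequence $s_n\to s$. We abbreviate $\pi_R=\pi_{R,s}$ and $\pi_n=\pi_{R,s_n}$.

\begin{lem}\label{transport}
For each unit vector $\xi\in\caK_{R,s}$ there are unit vectors $\xi_n\in\caK_{R,s_n}$ with the following properties.
\begin{enumerate}
\item $\ip{\xi_n}{\pi_n(B)\xi_n}\to\ip{\xi}{\pi_R(B)\xi}$ for every $B\in\caA_R$.
\item Let $\alpha$ be a symmetry of all states of the path, with implementers $U$ at $s$ and $U_n$ at $s_n$. Let $u\in\caA_R$ be a unitary with $\pi_R(u)\xi=U\xi$. Then the phases of the $U_n$ can be chosen so that $\|U_n\xi_n-\pi_n(u)\xi_n\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
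By transitivity there is a unitary $A\in\caA$ such that $\pi_s(A)\Omega_s$ is a product vector $\eta\otimes\xi$. Then $\rho_s^A=\pr{\xi}$. Let $p_n$ be the largest eigenvalue of $\rho_{s_n}^A$, and let $\xi_n$ be a corresponding unit eigenvector. Proposition \ref{overlap} gives $p_n\ge\Tr\bigl((\rho_{s_n}^A)^2\bigr)\to1$. Hence, in the trace norm,
\begin{equation}\label{pure}
\bigl\|\rho_{s_n}^A-\pr{\xi_n}\bigr\|_1=2(1-p_n)\to0 .
\end{equation}
Property 1 follows from \eqref{rho}, \eqref{pure} and (b). For property 2, we combine \eqref{cov} and \eqref{pure} with Proposition \ref{overlap}:
\begin{align*}
|\ip{U_n\xi_n}{\pi_n(u)\xi_n}|^2
&=\Tr\bigl(\rho_{s_n}^{\alpha(A)}\rho_{s_n}^{uA}\bigr)+o(1)\\
&\to\Tr\bigl(\rho_s^{\alpha(A)}\rho_s^{uA}\bigr)=|\ip{U\xi}{\pi_R(u)\xi}|^2=1 .
\end{align*}
It remains to choose the phase of $U_n$ so that the inner product on the left is nonnegative.
\end{proof}

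\begin{proof}[Proof of Theorem \ref{cont}]
Let $J$ and $J_n$ implement $\Xi$ at $s$ and $s_n$. Take any unit vector $\xi\in\caK_{R,s}$. By transitivity there is a unitary $u\in\caA_R$ with $\pi_R(u)\xi=J\xi$. Then
\[
\sigma_{\varphi_s}\xi=J^2\xi=J\pi_R(u)\xi=\pi_R(\Xi(u))J\xi=\pi_R(\Xi(u)u)\xi .
\]
Choose $\xi_n$ and the phases of the $J_n$ as in Lemma \ref{transport}. By property 2, the same computation at $s_n$ gives
\[
\bigl\|\sigma_{\varphi_{s_n}}\xi_n-\pi_n(\Xi(u)u)\xi_n\bigr\|\le2\|J_n\xi_n-\pi_n(u)\xi_n\|\to0 .
\]
Taking the inner product with $\xi_n$ and using property 1, we get $\sigma_{\varphi_{s_n}}\to\sigma_{\varphi_s}$. The index is thus a continuous function from $[0,1]$ to $\{1,-1\}$, and so it is constant.
\end{proof}

\section{Proof of Proposition \ref{condB}}\label{bulk}

Both parts are compactness arguments of a familiar kind; compare \cite{MO} and \cite[Theorem 2.6]{T2}.

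\begin{proof}
1. A unique ground state is pure, because the extremal ground states are pure \cite[Theorem 5.3.37]{BR}. Let $s_n\to s$. For local $A$, (a) gives $D_{\Phi(s_n)}(A)\to D_{\Phi(s)}(A)$ in norm. So every weak$*$ limit point of $(\varphi_{s_n})$ is a ground state of $\Phi(s)$, and equals $\varphi_s$. By compactness, $\varphi_{s_n}\to\varphi_s$. If $\Phi(s)$ is time reversal invariant, then $D_{\Phi(s)}$ commutes with $\Xi$. The state $\overline{\varphi_s\circ\Xi}$ is then a ground state, and it too equals $\varphi_s$.

2. Fix $s$ and omit it from the notation. Let $P_k$ be the spectral projection of $H_k$ for $\Sigma_1^{(k)}$. Let $E_k$ be the minimum of this set and $\varepsilon_k$ its diameter. By item 7,
\[
H_k-E_k\ge\gamma(\unit-P_k),\qquad \|(H_k-E_k)P_k\|=\varepsilon_k\to0 .
\]
Let $\chi_k$ be arbitrary unit vectors in the ranges of the $P_k$, and let $A\in\Aloc$. For large $k$ we have $D_\Phi(A)=[H_k-E_k,A]$, by item 3 and the finite range. Thus
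\begin{equation}\label{finite}
\begin{aligned}
\ip{\chi_k}{A^*D_\Phi(A)\chi_k}&=\ip{A\chi_k}{(H_k-E_k)A\chi_k}+O(\varepsilon_k),\\
\ip{A\chi_k}{(H_k-E_k)A\chi_k}&\ge\gamma\bigl(\|A\chi_k\|^2-\|P_kA\chi_k\|^2\bigr)\ge0 .
\end{aligned}
\end{equation}
Extend the vector states of the $\chi_k$ to $\caA$ in any way. By \eqref{finite}, every weak$*$ limit point of these states is a ground state, so they converge to $\varphi$.

Since the $\chi_k$ were arbitrary, $\|P_k(A-\varphi(A))P_k\|\to0$ for self-adjoint local $A$, and by linearity for all local $A$. In particular $\|P_kA\chi_k\|\to|\varphi(A)|$. Letting $k\to\infty$ in \eqref{finite} now gives \eqref{gap}.
\end{proof}

\appendix
\section{On-site group symmetry}\label{onsite}

Let a finite group $G$ act on $\caA$ by automorphisms $T_g$, given by the same unitary representation at every site. Let $\varphi$ be a $G$-invariant pure state with the split property. By Theorem \ref{sp}, the $T_g$ have unitary implementers $U_g$ on $\caK_R$, unique up to phases. Hence
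\[
U_gU_h=c(g,h)U_{gh}
\]
for a $2$-cocycle $c$ with values in the unit circle $\bbT$. Its class in $H^2(G,\bbT)$ depends only on $\varphi$. The following theorem contains the stability result of \cite[Appendix B]{O}.

\begin{thm}
Along a continuous gapped path of $G$-invariant states, the class $[c]$ is constant. In particular, it is constant under Condition B with $G$-invariance of $\Phi(s)$ in place of item 6.
\end{thm}

\begin{proof}
Let $s_n\to s$, with implementers $U_g$, $U_{g,n}$ and cocycles $c$, $c_n$. Fix a unit vector $\xi\in\caK_{R,s}$ and unitaries $u_g\in\caA_R$ with $\pi_R(u_g)\xi=U_g\xi$. Then
\[
\pi_R(T_g(u_h)u_g)\xi=U_g\pi_R(u_h)\xi=U_gU_h\xi=c(g,h)\pi_R(u_{gh})\xi .
\]
Choose $\xi_n$ and the phases of the $U_{g,n}$ as in Lemma \ref{transport}. The same identities hold at $s_n$ up to errors that tend to $0$ in norm. Therefore
\[
c_n(g,h)=\ip{\xi_n}{\pi_n\bigl(u_{gh}^*T_g(u_h)u_g\bigr)\xi_n}+o(1)\to c(g,h).
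\]
For large $n$ we can thus write $c_n/c=e^{i\phi}$ with $\phi$ real and $|\phi|<\pi/2$. The number
\[
\phi(g,h)+\phi(gh,k)-\phi(h,k)-\phi(g,hk)
\]
lies in $2\pi\bbZ$ and has modulus less than $2\pi$, so it vanishes. Averaging over $k$ gives $\phi(g,h)=m(g)+m(h)-m(gh)$, where $m(g)=|G|^{-1}\sum_k\phi(g,k)$. So $[c_n]=[c]$ for large $n$. The class is locally constant on $[0,1]$, and hence constant.

The last assertion follows from Proposition \ref{condB}, together with the fact that the unique ground state of a $G$-invariant interaction is $G$-invariant.
\end{proof}

\end{document}
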